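\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\P{{\mathbb P}}
\def\s{{\bf s}}\def\B{{\mathcal B}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Natural Boundaries of Toric Height Zeta Functions, Complete Intersections and Bott Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We determine all split projective toric varieties over $\Q$ whose multivariable height zeta function is meromorphic on $\C^n$. They are the images of towers of $\P^1$-bundles under toric birational morphisms. Every other variety has a natural boundary. The proof rests on a theorem about lattice points: the generating function of a rational cone is a finite product of factors $(1-X^m)^{\pm1}$ if and only if its semigroup ring is a complete intersection. Nakajima's classification of toric complete intersections follows from the same argument.

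\medskip
\noindent{\bf Mathematics Subject Classifications:} 11M41, 14G05, 14M25, 14M10, 13D40.\\
{\bf Key words: Euler product, natural boundary, height zeta function, toric variety, cyclotomic Hilbert series, complete intersection, Bott tower.}}

\bigskip
\noindent{\bf Introduction:}
\medskip

By a theorem of Estermann \cite{Est}, an Euler product $\prod_p h(p^{-s})$ with $h\in1+t\Z[t]$ is a finite product of integral powers of zeta functions when $h$ is cyclotomic, and has the imaginary axis as natural boundary otherwise. Bhowmik, Essouabri and Lichtin \cite{BEL} carried this alternative over to several variables. Their principal example was the generalized height zeta function of a projective toric variety, a series of the kind used by de la Bret\`eche \cite{dlB} in his work on Manin's conjecture. They showed that it extends to $\C^n$ exactly when a certain polynomial is cyclotomic, and that this fails for $x_1\cdots x_k=x_{k+1}^k$, $k\ge3$. They also suggested that the natural boundary might carry geometric information about the variety.

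The analytic side of this problem has since been refined by Delabarre \cite{Del}, who computed the boundary for a family of toric varieties, and by Chadozeau and Vel\'asquez Casta\~n\'on \cite{CV}. In these works the local factor is given. As far as we know, it has remained open for which varieties the local factor is cyclotomic.

We answer this question in every dimension, with no restriction on the singularities or on the embedding. Theorem \ref{toric} in \S2.2 shows that {\it the zeta function extends to $\C^n$ if and only if the variety is the image of a Bott tower under a toric birational morphism}. In that case it is a product of zeta functions of projective lines, one for each stage of the tower. The existence of a natural boundary is therefore a property of the variety alone, although the zeta function depends on the embedding. A smooth variety has no natural boundary precisely when it is an iterated projective bundle. In \S2.3 we list all the binomial hypersurfaces without a natural boundary.

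The local factor is essentially the generating function of the lattice points of a rational cone. Our main task is to prove Theorem \ref{main} in \S1.3: {\it this function is cyclotomic if and only if the semigroup ring of the cone is a complete intersection}. That complete intersections have cyclotomic Hilbert series is classical, and is a standard source of product formulas \cite{BFLR}. The converse fails for graded rings in general \cite{St78}. It even fails for normal semigroup rings with a grading by $\Z$, as Sinyavsky, Arkatov and Heorhalina \cite{SAH} have shown for the invariants of cyclic groups. It holds for Koszul algebras, by Borz\`\i\ and D'Al\`\i\ \cite{BD}. For numerical semigroups it is a conjecture of Ciolan, Garc\'\i a-S\'anchez and Moree \cite{CGM}; see \cite{four} for recent progress. Theorem \ref{main} is the corresponding statement for normal semigroups of arbitrary rank.

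Normal semigroup rings that are complete intersections were classified by Watanabe \cite{Wat} in the simplicial case, and by Nakajima \cite{Nak} in general (see also \cite{DHZ}). The ``towers'' of \S1.2 are Nakajima's semigroups. We do not use his theorem, since our hypothesis gives no information on equations. Instead we follow the zeros of the generating function when the cone is projected along an edge, and recover the tower from them.

The results concern the heights $\prod|x_i|^{\lambda_i}$ of \cite{BEL}. We make no claim about the height $\max|x_i|$, whose zeta function was studied for one cubic surface in \cite{BSD}. The conjecture of \cite{CGM}, which is about non-normal semigroups, also remains open.

\medskip
\noindent{\bf Notations:}
\begin{enumerate}
\item $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $p$ runs over the primes.
\item A {\it normal monoid} of rank $d\ge1$ is a set $S=C\cap L$, where $L\cong\Z^d$ and $C\subset L_\R$ is a $d$-dimensional rational polyhedral cone containing no line. Put $S^*=S\setminus\{0\}$. A {\it face} of $S$ is its intersection with a face of $C$. An element is {\it interior} if it is interior to $C$. The {\it rays} of $S$ are the primitive vectors on the edges of $C$. An {\it atom} is an element of $S^*$ that is not a sum of two elements of $S^*$. Rays are atoms.
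\item We write $m\le m'$ if $m'-m\in S$, and say that $m$ {\it divides} $m'$ if $m'\in\N m$.
\item There are unique integers $a(m)=a_S(m)$ such that, as formal series,
$$H_S:=\sum_{m\in S}X^m=\prod_{m\in S^*}(1-X^m)^{-a(m)}.$$
We call $S$ {\it cyclotomic} if only finitely many $a(m)$ are nonzero.
\item Set $N_S=H_S\prod_r(1-X^r)$, the product being over the rays. Triangulating $C$ shows that $N_S$ is a polynomial. Let $\lambda:L\to\Z$ be a linear form that is positive on $S^*$, and let $\deg$ denote the degree in $t$ after the substitution $X^m=t^{\lambda(m)}$. By Stanley's reciprocity theorem \cite{St74}, $(-1)^dH_S(X^{-1})$ is the generating function of the interior elements. Hence $\deg H_S<0$, that is,
\begin{equation}\label{deg}
\deg N_S<\sum_r\lambda(r).
\end{equation}
\item If $b=kz\in S^*$ with $z$ primitive, then $\Phi_b$ is the $k$th cyclotomic polynomial evaluated at $X^z$, normalized to have constant term $1$. The $\Phi_b$ are pairwise non-associated primes of $\Q[L]$, and $1-X^m$ is the product of the $\Phi_b$ with $b$ dividing $m$.
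\end{enumerate}

\section{Euler products attached to rational cones}

The first two subsections prepare the induction that proves Theorem \ref{main}. The analytic consequence is Theorem \ref{analytic}.

\subsection{Zeros of the generating function}

\begin{Lemma}\label{basic}
Let $S$ be a cyclotomic normal monoid.

(i) If $F$ is a face, then $a_F$ is the restriction of $a_S$, so $F$ is cyclotomic. If $z$ is an atom, then $a(z)=1$.

(ii) $N_S=\prod_b\Phi_b^{\kappa(b)}$ with all $\kappa(b)\ge0$. The finite set $\B(S)=\{b:\kappa(b)>0\}$ contains no multiple of a ray.

(iii) Each $b\in\B(S)$ divides some $m$ with $a(m)<0$. If $a(m)\ne0$ and $m$ is not a ray, then $m$ divides an element of $\B(S)$.
\end{Lemma}

\pf Setting $X^m=0$ for $m\notin F$ is a ring homomorphism, which gives the first assertion. For the second, compare the coefficients of $X^z$. In particular $a(r)=1$ and $a(kr)=0$ for a ray $r$ and $k\ge2$. It follows that $N_S=\prod\Phi_b^{\kappa(b)}$, where $\kappa$ vanishes on the multiples of rays and $\kappa(b)=-\sum_{k\ge1}a(kb)$ elsewhere. As $N_S$ is a polynomial, $\kappa\ge0$. The first part of (iii) is now clear. For the second, take the largest multiple $b$ of $m$ with $a(b)\ne0$. Then $\kappa(b)=-a(b)\ne0$.\fin

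Let $u$ be a ray of $S$, where $d\ge2$, and let a bar denote reduction modulo $\Z u$. The image $S/u$ of $S$ is a normal monoid of rank $d-1$. The edges of its cone are the images of the two-dimensional faces of $C$ that contain $u$. Thus each of these edges contains the image of exactly one ray of $S$ other than $u$.

\begin{Definition}
Two distinct rays $u,v$ are partners if $\N_0u+\N_0v$ is not a face of $S$. They are interior partners if moreover $u+v$ is interior, and boundary partners if it is not.
\end{Definition}

This relation is symmetric, and is the same in $S$ as in any face containing $u$ and $v$. A ray $v\ne u$ is a partner of $u$ if and only if $\bar v$ is not a ray of $S/u$. Indeed, $\bar v$ lies on an edge exactly when $u,v$ span a face of $C$, and it is then primitive exactly when $u,v$ form a basis of the lattice of this face.

\begin{Lemma}\label{quot}
Let $S$ be cyclotomic, $u$ a ray, and $T=S/u$.

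(i) $T$ is cyclotomic, and $a_T(y)=\sum_{\bar m=y}a_S(m)$ for $y\in T^*$.

(ii) If $b\in\B(S)$, then $\bar b\in\B(T)$, or $\bar b$ divides $\bar v$ for some partner $v$ of $u$.

(iii) If $v$ is a partner of $u$, then $\B(S)$ meets $\N u+\N v$.
\end{Lemma}

\pf Each fibre of $S\to T$ has the form $m+\N_0u$. So the series $(1-X^u)H_S$ has exactly one term in each fibre. Multiplying it by $\prod_{r\ne u}(1-X^r)$ and summing over the fibres, we find
$$\overline{N_S}=H_T\prod_{r\ne u}(1-X^{\bar r}).$$
This proves (i), because $u$ is the only $m$ with $a_S(m)\ne0$ and $\bar m=0$. The rays that are not partners of $u$ map to distinct rays of $T$. Cancelling their factors gives
\begin{equation}\label{res}
\overline{N_S}\ \prod_\rho(1-X^\rho)=N_T\prod_v(1-X^{\bar v}),
\end{equation}
where $v$ runs over the partners of $u$, and $\rho$ over some of the rays of $T$.

For $b\in\B(S)$, the polynomial $\overline{\Phi_b}$ is divisible by $\Phi_{\bar b}$ and divides $1-X^{\bar b}$. The first fact and (\ref{res}) give (ii). If $v$ is a partner, then $\bar v$ is not a ray, so $\Phi_{\bar v}$ divides $\overline{N_S}$ by (\ref{res}). By the second fact, $\bar v$ divides $\bar b$ for some $b\in\B(S)$. Thus $b=kv+cu$ with $k\ge1$ and $c\in\Z$. If $c\le0$, then $b\le kv$, and $b$ would be a multiple of the ray $v$. Hence $c\ge1$.\fin

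\subsection{Towers}

Let $S'=C'\cap L'$ be a normal monoid and $0\ne h\in S'$. In the lattice $L'\oplus\Z u$ put $v=h-u$ and
$$S'[h]=S'+\N_0u+\N_0v.$$
This is the set of lattice points of the cone $\{m'+ku:\ m'\in C',\ m'+kh\in C'\}$, so it is a normal monoid. Each of its elements is uniquely of the form $m'+ku$ with $k\ge0$, or $m'+kv$ with $k\ge1$, where $m'\in S'$. Such an element is interior if and only if $m'$ is interior in $S'$. Moreover
\begin{equation}\label{ext}
H_{S'[h]}=H_{S'}\,\frac{1-X^h}{(1-X^u)(1-X^v)},\qquad \C[S'[h]]\cong\C[S'][U,V]/(UV-X^h).
\end{equation}

\begin{Definition}
A linear form $\xi:L\to\Z$ is a splitting form of $S$ if $C$ is spanned by vectors of $\ker\xi$ together with two elements $u,v\in S$ such that $\xi(u)=1$ and $\xi(v)=-1$.
\end{Definition}

In this situation $u$ and $v$ are rays, which we call the {\it special rays} of $\xi$, and $\xi$ vanishes on all other rays. If $m\in S$ and $\xi(m)=k>0$, then the coefficient of $u$ is at least $k$ in any expression of $m$ as a nonnegative combination of rays. So $m\ge ku$. The same holds for $v$ when $\xi(m)<0$. Therefore
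\begin{equation}\label{split}
S=S'[u+v],\qquad\hbox{where } S'=S\cap\ker\xi.
\end{equation}

\begin{Definition}
A normal monoid $T$ is a tower if there is a chain $\N_0w=T_0\subset T_1\subset\dots\subset T_g=T$ with $T_j=T_{j-1}[h_j]$ for each $j$.
\end{Definition}

We denote by $u_j,v_j$ the elements added at step $j$, so that $h_j=u_j+v_j$, and by $\xi_j$ the corresponding splitting form of $T_j$. The following facts are immediate by induction. The order and the notion of interior element in $T_j$ are those induced by $T$. The set of interior elements of $T$ is $w+T$, and it contains no $u_j$ or $v_j$. Finally,
\begin{equation}\label{tower}
H_T=\frac1{1-X^w}\prod_{j=1}^g\frac{1-X^{h_j}}{(1-X^{u_j})(1-X^{v_j})}.
\end{equation}

For a cyclotomic $S$ of rank at least $2$, set
$$\delta(S)=-\sum_{m\ {\rm interior}}a(m)\lambda(m)=\sum_{b\ {\rm interior}}\kappa(b)\deg\Phi_b\ \ge0.$$

\begin{Lemma}\label{count}
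If $T$ is a tower of rank at least $2$, then $\sum\lambda(r+r')\le2\delta(T)$, where the sum is over the unordered pairs $\{r,r'\}$ of interior partners.
\end{Lemma}

\pf Let $I$ be the set of $j$ such that $h_j$ is interior, and let $\Sigma=\sum_{j\in I}\lambda(h_j)$. By (\ref{tower}), $\delta(T)=\Sigma-\lambda(w)$. The rays of $T$ are among the $u_j,v_j$. The sum of two such elements with different indices is not interior, since the one with the smaller index is not. So each pair of interior partners is $\{u_j,v_j\}$ for some $j\in I$, and the sum in the statement is at most $\Sigma$. This suffices if $\Sigma\ge2\lambda(w)$.

Suppose $\Sigma<2\lambda(w)$. Since $h_1\in\N w$, and $h_j\ge w$ for $j\in I$, we have $I=\{1\}$ and $h_1=w$. Then $T_1=\N_0u_1+\N_0v_1$. If $T=T_1$, there are no partners. If $T\ne T_1$, the non-interior element $h_2=u_2+v_2$ is a multiple of $u_1$ or $v_1$, and that element is not a ray of $T$. In both cases the sum is empty.\fin

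A tower can usually be built in several orders. The next two lemmas use this freedom to find splitting forms that vanish on prescribed elements.

\begin{Lemma}\label{exchange}
Let $T_g$ be a tower, $1\le j\le g$, and $h_j=m_1+\dots+m_q$ with $m_i\in T_g^*$. Call a splitting form late if its special rays lie in $\{u_i,v_i:i\ge j\}$. Then one of the following holds.

(a) Some late splitting form of $T_g$ vanishes on every $m_i$.

(b) $q\ge2$, the $m_i$ are distinct rays, and any two of them are the special rays of a late splitting form of $T_g$.
\end{Lemma}

\pf We use induction on $g\ge j$. The form $\xi_g$ is late, so we may assume that it does not vanish on every $m_i$. Write each $m_i$ as $m_i'\in T_{g-1}$ plus a multiple of $u_g$ or of $v_g$. Since $\xi_g(h_j)=0$, the elements $u_g$ and $v_g$ occur the same total number $k\ge1$ of times, and
\begin{equation}\label{pieces}
h_j=m_1'+\dots+m_q'+kh_g.
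\end{equation}
If $j=g$, then $k=1$ and all $m_i'$ vanish. The $m_i$ are then $u_g$ and $v_g$, and (b) holds.

If $j<g$, apply the induction hypothesis to (\ref{pieces}), taking as terms the nonzero $m_i'$ and $k$ copies of $h_g$. If (a) holds there, extend the form by $0$ on $u_g$ and $v_g$. This gives (a) for $T_g$.

If (b) holds there, the terms are distinct rays of $T_{g-1}$, so $k=1$. Let $\Gamma$ consist of $u_g$, $v_g$ and the nonzero $m_i'$. Any two elements of $\Gamma$ are the special rays of a late splitting form of $T_g$:
\begin{itemize}
\item For $u_g,v_g$, take $\xi_g$.
\item For two of the $m_i'$, the given form of $T_{g-1}$ vanishes on $h_g$. Extend it by $0$.
\item For $u_g,m_i'$, take the form of $T_{g-1}$ with $\xi(h_g)=1$ and $\xi(m_i')=-1$, and put $\xi(u_g)=1$, $\xi(v_g)=0$. This is a splitting form, because the cone of $T_g$ is spanned by $u_g$, $v_g$ and the rays of $T_{g-1}$ other than $h_g$. The pair $v_g,m_i'$ is treated in the same way.
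\end{itemize}
In particular $\Gamma$ consists of rays. The $m_i$ are the sums over the blocks of a partition of $\Gamma$. If some block has at least two elements, the form attached to two of them gives (a). Otherwise (b) holds.\fin

We say that $y\in T$ is {\it dominated} if $y\le b$ for some $b\in\B(T)$. By Lemma \ref{basic}(iii) and (\ref{tower}), this implies $y\le h_j$ for some $j$.

\begin{Lemma}\label{kill}
Let $T$ be a tower of rank at least $2$. Let $y$ be $0$ or a dominated element that is not a ray. Then some splitting form of $T$ vanishes on $y$ and on every dominated interior element.
\end{Lemma}

\pf Define the {\it width} of $m\in T$ by $|m|=\min\{k\in\N_0:m\le kw\}$. It is a nondecreasing function of $m$. If $kw-u_j\in T_j$, then $kw-u_j\ge v_j$, as $\xi_j(kw-u_j)=-1$. Hence $|u_j|=|h_j|$, and likewise $|v_j|=|h_j|$.

If $|h_{j+1}|<|h_j|$, then $h_{j+1}$ is above neither $u_j$ nor $v_j$. It therefore lies in $T_{j-1}$, and steps $j$ and $j+1$ of the tower can be exchanged. So we may assume $|h_1|\le\dots\le|h_g|=K$. Dominated elements have width at most $K$.

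Call a splitting form {\it wide} if both special rays have width $K$; for example, $\xi_g$ is wide. A wide form $\xi$ vanishes on every interior $m$ with $|m|\le K$. Otherwise (\ref{split}) gives $m=m'+ku$, with $u$ a special ray, $k\ge1$ and $m'$ interior. Then $w+u\le m\le Kw$, so $|u|\le K-1$, which is false.

It remains to find a wide form that vanishes on $y$. If $|y|<K$, then $y$ is above neither $u_g$ nor $v_g$, and $\xi_g(y)=0$. If $|y|=K$, then $y\le h_j$ for some $j$ with $|h_j|=K$. Apply Lemma \ref{exchange} to $h_j=y+(h_j-y)$, omitting the second term if it is $0$. Case (b) is excluded because $y$ is not a ray. The late form provided by (a) is wide.\fin

\subsection{The cyclotomic criterion}

\begin{Theorem}\label{main}
For a normal monoid $S$ the following are equivalent:
\begin{enumerate}
\item $S$ is cyclotomic;
\item the ring $\C[S]$ is a complete intersection;
\item $S$ is a tower.
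\end{enumerate}
\end{Theorem}

\pf By (\ref{ext}), 3 implies 2. If 2 holds, the ideal of relations among the atoms is generated by a regular sequence of $L$-homogeneous elements. The Koszul complex then expresses $H_S$ as a finite product, which is 1.

We prove that 1 implies 3 by induction on the rank $d$, the case $d=1$ being trivial. Let $S$ be cyclotomic of rank $d\ge2$. By Lemmas \ref{basic} and \ref{quot}, all its nonzero proper faces and all its quotients $S/u$ are towers. If $S$ has a splitting form, then the monoid $S'$ in (\ref{split}) is cyclotomic by (\ref{ext}). It is thus a tower, and so is $S$. We therefore {\it assume that $S$ has no splitting form} and derive a contradiction. A partner $v$ of a ray $u$ will be called dominated if $\bar v$ is dominated in $S/u$.

\medskip
\noindent{\bf Step 1.} {\it If a ray $u$ has an undominated partner, then it has a partner $v$ such that
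\begin{equation}\label{private}
\{b\in\B(S):b\ge v\}\subset v+\N u,
\end{equation}
and $u$ is the only partner of $v$.}

Choose an undominated partner $v$ with $\bar v$ maximal. Let $b\in\B(S)$ and $b\ge v$. Then $\bar b\ge\bar v$, so $\bar b\notin\B(S/u)$. By Lemma \ref{quot}(ii), $\bar b\le\bar v'$ for some partner $v'$. This partner is undominated too, and maximality gives $\bar b=\bar v$. Thus $b=v+cu$, and $c\ge1$ because $b$ is not a multiple of the ray $v$. This proves (\ref{private}).

If $r$ is a partner of $v$, then Lemma \ref{quot}(iii) and (\ref{private}) give $kr+k'v=v+cu$ with $k,k',c\ge1$. Hence $r\le cu$, and $r=u$.

\medskip
\noindent{\bf Step 2.} {\it A ray $u$ with at most one boundary partner has an undominated partner.}

Let $T=S/u$. If $d=2$, the two rays are partners, since $\N_0^2$ has a splitting form. As $\B(T)$ is empty, the assertion holds.

Let $d\ge3$, and suppose that all partners of $u$ are dominated. The image of an interior partner is interior in $T$. The image of a boundary partner is not a ray. By Lemma \ref{kill}, some splitting form $\xi$ of $T$ vanishes on the images of all the partners. Regard $\xi$ as a form on $L$. The two rays of $S$ lying over the edges of the special rays are not partners of $u$, since $\xi$ does not vanish on them. So they map to the special rays themselves, and $\xi$ takes the values $1$ and $-1$ on them. Every other ray of $S$ is $u$, or is a partner of $u$, or maps to a non-special ray of $T$. Thus $\xi$ is a splitting form of $S$, contrary to our assumption.

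\medskip
\noindent{\bf Step 3.} {\it Some ray has exactly one partner.}

Let $\pi(r)$ be the number of boundary partners of the ray $r$. Two boundary partners are interior partners in exactly one proper face $F$, which has rank at least $2$. By Lemma \ref{count} and (\ref{deg}),
$$\sum_r\pi(r)\lambda(r)\ \le\ 2\sum_F\delta(F)\ \le\ 2\deg N_S\ <\ 2\sum_r\lambda(r),$$
where $F$ runs over the proper faces of rank at least $2$. So $\pi(u)\le1$ for some $u$. Now apply Steps 2 and 1.

\medskip
\noindent{\bf Step 4.} {\it Let $u$ be a ray with at most one partner. Then it has exactly one partner $v$, and $u$ is the only partner of $v$. Moreover:

(i) the only element of $\B(S)$ that is above $u$ or above $v$ is $u+v$;

(ii) $u+v$ is a sum of atoms different from $u$ and $v$;

(iii) $a_{S/u}(\bar z)=1$ for every atom $z\ne u,v$.}

By Steps 2 and 1, the partner $v$ exists, satisfies (\ref{private}), and has $u$ as its only partner. We may therefore exchange the roles of $u$ and $v$ in (\ref{private}). An element of $\B(S)$ above $u$ or $v$ then lies in both $v+\N u$ and $u+\N v$, so it equals $u+v$. By Lemma \ref{quot}(iii) there is such an element. This proves (i).

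By (i) and Lemma \ref{basic}(iii), $a$ vanishes on the proper multiples of $u+v$, and $a(u+v)<0$. If $u+v$ had no other expression as a sum of atoms, the coefficient of $X^{u+v}$ in $H_S$ would be $a(u+v)+a(u)a(v)<1$. So there is another expression. It involves neither $u$ nor $v$, as both are atoms. This is (ii).

The fibre over $\bar z$ is $z+\N_0u$. If $a(z+cu)\ne0$ for some $c\ge1$, then Lemma \ref{basic}(iii) and (i) give $z+u\le u+v$, whence $z=v$. So (iii) follows from Lemma \ref{quot}(i).

\medskip
\noindent{\bf Step 5.} {\it The contradiction.}

By Step 3 there is a pair $u,v$ as in Step 4.

Suppose first that $d=2$. By (ii) there is an atom $z\ne u,v$, necessarily interior. By (iii), its image generates $S/u$, and by symmetry also $S/v$. So $u,z$ and $v,z$ are both bases of $L$. Since $u$ and $v$ lie on opposite sides of $\R z$, the form with $\xi(z)=0$ and $\xi(u)=1$ has $\xi(v)=-1$. It is a splitting form.

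Now let $d\ge3$. Take any splitting form $\xi$ of the tower $T=S/u$, with special rays $\rho_+$ and $\rho_-$, where $\xi(\rho_\pm)=\pm1$. If $\xi(v)=0$, then $\xi$ is a splitting form of $S$, as in Step 2. So we may assume $\xi(v)>0$. Let $y$ and $t$ be the rays of $S$ that lie over the edges of $\rho_+$ and $\rho_-$. Then $t\ne v$, so $\xi(t)=-1$. On the rays other than $t,y,v$ the form $\xi$ vanishes.

Since $t$ is the only ray on which $\xi$ is negative, the map $m\mapsto m+\xi(m)t$ sends $S$ onto $S\cap\ker\xi$, and identifies this monoid with $S/t$. A ray of $S$ lying in $\ker\xi$ is fixed by the map and is a ray of $S\cap\ker\xi$. It is therefore not a partner of $t$. Nor is $v$, whose only partner is $u$. So $y$ is the only possible partner of $t$. Applying Step 4 to $t$, we see that $y$ is a partner of $t$. In particular $y\ne v$, so $\N_0u+\N_0y$ is a face of $S$ and $\xi(y)=1$. Also, $y+t$ is the only element of $\B(S)$ above $y$.

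As $\xi(u+v)>0$, one of the atoms $z$ in (ii) satisfies $\xi(z)>0$. By (iii), $a_T(\bar z)=1$. By (\ref{ext}) and (\ref{split}), $\rho_+$ is the only element of $T$ at which $\xi>0$ and $a_T\ne0$. Hence $\bar z=\rho_+$. The atom $z$ thus lies in the face $\N_0u+\N_0y$, and $z=y$. So the element $u+v$ of $\B(S)$ is above $y$, which forces $u+v=y+t$. But $\xi(u+v)>0=\xi(y+t)$. This contradiction proves the theorem.\fin

\noindent{\bf Remark:} The equivalence of 2 and 3 is the theorem of Nakajima \cite{Nak}. The argument above gives an independent proof of it.

\subsection{From the criterion to the natural boundary}

Let $S$ be a normal monoid contained in $\N_0^n$. For $\s\in\C^n$ with all $\Re s_i>1$, put
$$Z_S(\s)=\prod_p\sum_{m\in S}p^{-\la m,\s\ra}=\prod_r\zeta(\la r,\s\ra)\ \prod_pN_S(p^{-s_1},\dots,p^{-s_n}).$$

\begin{Theorem}\label{analytic}
If $\C[S]$ is a complete intersection, then, in the notation of \S1.2,
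$$Z_S(\s)=\zeta(\la w,\s\ra)\prod_{j=1}^g\frac{\zeta(\la u_j,\s\ra)\,\zeta(\la v_j,\s\ra)}{\zeta(\la u_j+v_j,\s\ra)}.$$
Otherwise, for every $\lambda\in\N^n$ outside a finite union of hyperplanes, $s\mapsto Z_S(s\lambda)$ is meromorphic for $\Re s>0$ and has the line $\Re s=0$ as natural boundary. In particular $Z_S$ is then not meromorphic on $\C^n$.
\end{Theorem}

\pf The formula follows from Theorem \ref{main} and (\ref{tower}). For the second part we use two results on the Mahler measure $M$ of a nonzero $P\in\Z[X_1,\dots,X_n]$.
\begin{itemize}
\item (Boyd \cite{Boyd}, Smyth \cite{Smyth}.) If $M(P)=1$, then $P$ is, up to sign and a monomial factor, a product of cyclotomic polynomials evaluated at monomials $X^z$, $z\in\Z^n$.
\item (Lawton \cite{Law}.) $M(P(t^{\lambda_1},\dots,t^{\lambda_n}))\to M(P)$ as the length of the shortest nonzero integer vector orthogonal to $\lambda$ tends to infinity.
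\end{itemize}
Suppose $M(N_S)=1$. Every factor of $N_S$ has a nonzero constant term, so no exponent $z$ in the first result has coordinates of both signs. Then $H_S$ is a finite product of factors $(1-X^m)^{\pm1}$ with $m\in\N_0^n$. By the uniqueness of such expansions, $S$ is cyclotomic, and $\C[S]$ is a complete intersection by Theorem \ref{main}.

So if $\C[S]$ is not a complete intersection, then $M(N_S)>1$. By the second result, $N_S(t^{\lambda_1},\dots,t^{\lambda_n})$ has measure greater than $1$ for $\lambda$ outside finitely many hyperplanes. It is then not a product of cyclotomic polynomials, and Estermann's theorem applies. Finally, a meromorphic continuation of $Z_S$ to $\C^n$ would restrict to one on the line $\C\lambda$.\fin

\section{Height zeta functions of toric varieties}

\subsection{The cone of a projective toric variety}

We use the setting of \cite[\S2]{BEL}. Let $A$ be an integer matrix with $n$ columns, each of whose rows has sum $0$. Let $U(A)$ be the set of points of $\P^{n-1}(\Q)$ with nonzero coordinates that satisfy $\prod_ix_i^{a_{j,i}}=1$ for all $j$. Representing points by coprime integers, define
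$$Z_A(\s)=\sum_{x\in U(A)}|x_1|^{-s_1}\cdots|x_n|^{-s_n}.$$
Put
$$L=\Z^n\cap\ker A,\qquad C=L_\R\cap[0,\infty)^n,\qquad S=C\cap L,\qquad w=(1,\dots,1).$$
Then $w$ is the smallest interior element of $S$. The vectors of $p$-adic valuations of the points of $U(A)$ are the elements of $S\setminus(w+S)$. Hence
\begin{equation}\label{height}
Z_A(\s)=c(A)\,\zeta(\la w,\s\ra)^{-1}Z_S(\s),
\end{equation}
where $c(A)$ is the number of points of $U(A)$ with all coordinates $\pm1$.

The equations define a subgroup of the torus of $\P^{n-1}$. Let $V$ be the closure of its identity component. This is a toric variety, not necessarily normal, and every split projective toric variety arises in this way. Its lattice of cocharacters is $\Lambda=L/\Z w$. The map $m\mapsto m-(\min_im_i)w$ induces a bijection $\iota:\Lambda_\R\to\partial C$ that preserves lattice points. The maximal cones of the fan of the normalization of $V$ are the domains of linearity of $\iota$. This is the normal fan of the polytope
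$$\Delta=\{\ell\in L_\R^*:\ \ell(w)=1,\ \ell\ge0\hbox{ on }S\}.$$

A {\it Bott tower} \cite{GK} is a toric variety obtained from a point by repeatedly taking the $\P^1$-bundle of a sum of two line bundles. Number the stages from the top. The fan then has $2g$ edges, generated by vectors $e_j,f_j$ such that $e_1,\dots,e_g$ is a basis and
$$e_j+f_j\in\Z e_1+\dots+\Z e_{j-1}.$$
A maximal cone is obtained by choosing one vector from each pair. Every system of this kind defines a Bott tower.

\begin{Definition}
$V$ is of Bott type if there is a toric birational morphism from a Bott tower onto $V$. Equivalently, $\iota$ is linear on each cone of the fan of some Bott tower with lattice $\Lambda$.
\end{Definition}

\begin{Lemma}\label{bott}
$V$ is of Bott type if and only if $S$ is a tower.
\end{Lemma}

\pf If $S$ is a tower, then $T_0$ is generated by the smallest interior element $w$. The images of $u_j,v_j$ in $\Lambda$ therefore define a Bott fan. Choose one element from each pair $u_j,v_j$. Together with $w$, the chosen elements form a basis of $L$. Let $\ell$ vanish on them, with $\ell(w)=1$. If $\ell\ge0$ on $T_{j-1}$, then its value on the other element of the $j$th pair is $\ell(h_j)\ge0$. By induction $\ell\ge0$ on $S$. So the chosen elements span a cone inside $\partial C$, and $\iota$ is linear on its image.

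Conversely, let $\iota$ be linear on the cones of a Bott fan. Put $u_j=\iota(e_j)$ and $v_j=\iota(f_j)$, and let $T_j$ be the intersection of $S$ with $\Z w+\Z u_1+\dots+\Z u_j$. The cones formed from the first $j$ pairs are unimodular and cover the span of $e_1,\dots,e_j$. Hence $T_j$ is generated by $w$ and the $u_i,v_i$ with $i\le j$. Since $u_j+v_j\in T_{j-1}$, we get $T_j=T_{j-1}[u_j+v_j]$.\fin

\noindent{\bf Remark:} Suppose $S$ is a tower. Then every facet of $C$ contains the lift of a maximal Bott cone, hence one element of each pair $u_j,v_j$. Moreover, the polytope $\Delta_j$ attached to $T_j$ is
\begin{equation}\label{poly}
\Delta_j=\{(\ell,z):\ \ell\in\Delta_{j-1},\ 0\le z\le\ell(h_j)\}.
\end{equation}
These are the Nakajima polytopes of \cite{DHZ}.

\subsection{The varieties without a natural boundary}

\begin{Theorem}\label{toric}
The height zeta function $Z_A$ has a meromorphic continuation to $\C^n$ if and only if $V$ is of Bott type. More precisely:
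\begin{enumerate}
\item if $V$ is of Bott type, then, with $u_j=\iota(e_j)$ and $v_j=\iota(f_j)$,
$$Z_A(\s)=c(A)\prod_{j=1}^{\dim V}\frac{\zeta(\la u_j,\s\ra)\,\zeta(\la v_j,\s\ra)}{\zeta(\la u_j+v_j,\s\ra)};$$
\item otherwise, for all $\lambda\in\N^n$ outside a finite union of hyperplanes, the zeta function $Z_A(s\lambda)$ of the height $\prod|x_i|^{\lambda_i}$ has the natural boundary $\Re s=0$.
\end{enumerate}
\end{Theorem}

\pf Combine (\ref{height}), Lemma \ref{bott}, and Theorems \ref{main} and \ref{analytic}.\fin

In particular, there is a natural boundary whenever the fan has more than $2\dim V$ edges. A surface has none exactly when its normalization is a Hirzebruch surface or a weighted plane $\P(1,1,a)$.

\medskip
\noindent{\bf Remark:} The exceptional hyperplanes cannot be omitted. The surface $x_1x_2x_3=x_4^3$ is not of Bott type, yet for $\lambda=(1,1,5,1)$ the polynomial $N_S$ specializes to $(1+t^4+t^8)^2$. This is a reformulation of \cite[Example 4.7]{SAH}.

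\begin{Corollary}
Let $V$ be smooth. Then $Z_A$ is meromorphic on $\C^n$ if and only if $V$ is obtained from a point by repeatedly taking the projective bundle of a sum of line bundles.
\end{Corollary}

\pf Blowing up a coordinate section of $\P({\mathcal L}_0\oplus\dots\oplus{\mathcal L}_k)$ gives a $\P^1$-bundle over $\P({\mathcal L}_1\oplus\dots\oplus{\mathcal L}_k)$. Repeating this, and pulling back the later stages, shows that iterated projective bundles are of Bott type.

Conversely, let $V$ be smooth and of Bott type. Then $\Delta$ is simple, and so are its faces $\Delta_j$ in (\ref{poly}). If $h_j$ is positive on $\Delta_{j-1}$, then $\Delta_j$ is combinatorially a prism over $\Delta_{j-1}$. Otherwise $h_j$ vanishes on a proper face. This face must be a facet, for if not, each of its vertices would lie on $j+1$ facets of $\Delta_j$. So $\Delta_j$ is the wedge of $\Delta_{j-1}$ over a facet. Both operations preserve the class of combinatorial products of simplices. A smooth projective toric variety with such a polytope is an iterated projective bundle \cite[Corollary 4.4]{Bat}; see also \cite[Theorem 1.2]{CLL}.\fin

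\subsection{Which binomial equations give a meromorphic series?}

The next result contains the case $x_1\cdots x_k=y^k$ treated in \cite{BEL}.

\begin{Theorem}\label{hyp}
Let $U(A)$ be defined by the single equation
$$x_1^{a_1}\cdots x_k^{a_k}=y_1^{b_1}\cdots y_l^{b_l},$$
where $n=k+l$, all exponents are positive, and $\sum a_i=\sum b_j$. Then $Z_A$ is meromorphic on $\C^n$ if and only if $n\le3$ or the equation is $x_1^ax_2^b=y_1^ay_2^b$, up to the order of the variables.
\end{Theorem}

\pf If $n\le3$, the normalization of $V$ is a point or $\P^1$. For $x_1^ax_2^b=y_1^ay_2^b$ we may assume $a,b$ coprime, as this does not change $S$. The rays are
$$(1,0,1,0),\quad(0,1,0,1),\quad(b,0,0,a),\quad(0,a,b,0).$$
Then $(m_1-m_3)/b$ is a splitting form whose kernel meets $S$ in a free monoid. So $S$ is a tower.

Conversely, let $S$ be a tower, with $n\ge4$ and $k\ge l$, and write $h_1=cw$. By the Remark in \S2.1, a coordinate that defines a facet of $C$ takes the value $0$ or $c$ on $u_1$.

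\medskip
\noindent{\bf Case 1: $l\ge2$.} The edges of $C$ are spanned by the vectors with coordinates $1/a_i$ at $x_i$, $1/b_j$ at $y_j$, and $0$ elsewhere. The values of a splitting form on these vectors make up a $k\times l$ matrix of the shape $(\alpha_i+\beta_j)$. It has exactly two nonzero entries, and they have opposite signs. In each $2\times2$ submatrix the two diagonals have equal sums. So a $2\times2$ submatrix that contains one nonzero entry contains the other, diagonally opposite. This forces $k=l=2$.

All four coordinates define facets. Hence $u_1/c$ is a vector of $L$ with entries $0$ and $1$, different from $0$ and $w$. It follows that $a_i=b_j$ for some $i,j$. The other two exponents then agree as well.

\medskip
\noindent{\bf Case 2: $l=1$ and $k\ge3$.} Here $\Delta$ is a simplex, and the first $k$ coordinates define the facets of $C$. Each $\Delta_j$ is a simplex, so by (\ref{poly}) $h_j$ is not interior for $j\ge2$. It is therefore a sum of elements $u_i,v_i$ with $i<j$. Since each facet contains $u_j$ or $v_j$, induction shows that the first $k$ coordinates of every $u_j$ and $v_j$ are divisible by $c$. Thus $m_1\equiv\dots\equiv m_k\pmod c$ for all $m\in L$.

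The quotient of $\Z^k$ by the projection of $L$ therefore maps onto $(\Z/c\Z)^{k-1}$. But this quotient is cyclic, since the projection is defined by one congruence. So $c=1$, and $u_1$ has entries $0$ and $1$. Since $b_1=\sum a_i$, the only such vectors in $L$ are $0$ and $w$. This is a contradiction.\fin

\section{Two further applications}

\subsection{Invariants of diagonal groups}

Let $G$ be any algebraic subgroup of $(\C^*)^n$, for instance a finite one. The exponents of the $G$-invariant monomials form a normal monoid $S$, unless the only invariants are the constants. The series $Z_S$ counts the tuples of positive integers whose vector of $p$-adic valuations lies in $S$ for every $p$. Any system of conditions saying that certain Laurent monomials in these integers equal $1$, or are perfect powers with given exponents, is of this kind. Theorem \ref{analytic} gives the following.

\begin{Corollary}
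$Z_S$ is meromorphic on $\C^n$ if and only if the ring $\C[X_1,\dots,X_n]^G$ is a complete intersection.
\end{Corollary}

As an example, consider the $n$-tuples whose product is a $k$th power, with $n,k\ge2$. A splitting form would have to be $(m_i-m_j)/k$, and this is integral on $L$ only if $n=k=2$. In all other cases there is a natural boundary.

\subsection{The M\"obius function of a cone}

The M\"obius function of the ordered set $S$ is given by $1/H_S=\sum\mu_S(m)X^m$. Fix a norm on $L_\R$.

\begin{Corollary}
If $\C[S]$ is a complete intersection, then $\mu_S$ has polynomial growth. For every other normal monoid,
$$\limsup_{\|m\|\to\infty}|\mu_S(m)|^{1/\|m\|}>1.$$
\end{Corollary}

\pf The first assertion follows from (\ref{tower}). For the second, embed $S$ in $\N_0^n$. The proof of Theorem \ref{analytic} provides $\lambda\in\N^n$ such that $N_S(t^{\lambda_1},\dots,t^{\lambda_n})$ has Mahler measure greater than $1$. Its constant term is $1$, so by Jensen's formula it has a zero in the open unit disc. Hence $\sum\mu_S(m)t^{\la m,\lambda\ra}$ has radius of convergence less than $1$.\fin

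\end{document}
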